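\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title{Generalized Langford Sequences Exist\\ for all Large Admissible Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Langford sequence of multiplicity $s$ and order $n$ is an arrangement of $s$ copies of each of $1,\dots,n$ in which successive copies of $k$ have exactly $k$ terms between them. The question of when these exist for $s\ge3$ dates from 1966. We answer it for every $s$ and all sufficiently large $n$: a sequence exists if and only if $n\equiv -1,0,\dots,p-2 \pmod{p^{e+1}}$ for every prime power $p^e$ exactly dividing $s$. There are then $n^{(1+o(1))n}$ such sequences. We prove the corresponding results for Skolem sequences and for any fixed defect, and we also settle existence for large $n$ when a bounded number of positions and differences are omitted.
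\end{abstract}

\section{Introduction}\label{intro}

Let $s\ge2$ and $n,t\ge1$. A \emph{generalized Langford sequence} $L_t(s,n)$, of multiplicity $s$, order $n$ and defect $t$, is a partition of $\{1,\dots,sn\}$ into $n$ sets such that
\begin{enumerate}
\item each set is an arithmetic progression with $s$ terms, and
\item each of $t,t+1,\dots,t+n-1$ is the common difference of exactly one set.
\end{enumerate}
When $t=2$, writing $k$ in the places given by the progression with difference $k+1$ produces the sequences described in the abstract. When $t=1$ we have generalized Skolem sequences.

The case $s=2$ is classical. Skolem \cite{Sk} solved it for $t=1$, Davies \cite{Da} solved Langford's problem \cite{La}, which is $t=2$, and Simpson \cite{Si} completed the solution for every defect. Versions with an empty position \cite{Ba} or a missing difference \cite{Sh} are also solved, and exponential lower bounds on the number of sequences appear in \cite{Ab,DG}. These sequences are a standard source of cyclic triple systems and of Heffter arrays \cite{ABD}.

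Gillespie and Utz \cite{GU} raised the problem for $s\ge3$. Levine \cite{Le} and Roselle and Thomasson \cite{RT} found necessary congruences, and individual sequences have been found for small parameters, among them an $L_2(4,24)$ \cite{SH}. We know of no earlier result that gives infinitely many orders for even one $s\ge3$. In this paper we treat every $s$.

It is convenient to display a sequence as an array with one column for each progression, headed by its difference.

\begin{example} The sequence $191218246279458634753968357$ is an $L_2(3,9)$. Its array is
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
2&3&4&5&6&7&8&9&10\\ \hline\hline
1&4&17&8&14&9&11&6&2\\ \hline
3&7&21&13&20&16&19&15&12\\ \hline
5&10&25&18&26&23&27&24&22\\ \hline
\end{array}
\]
\end{example}

The next lemma is the necessary condition of \cite{Le,RT}, written for an arbitrary defect.

\begin{lemma}\label{necessary}
If an $L_t(s,n)$ exists, then $D=\{t,\dots,t+n-1\}$ has the following property.
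\begin{itemize}
\item[$(*)$] For each prime power $p^j>1$ dividing $s$, the number of multiples of $p^j$ in $D$ is divisible by $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p^j$th root of unity, so that $\sum_{a=1}^{sn}\zeta^a=0$. The progression with first term $a_d$ and difference $d$ contributes $s\zeta^{a_d}$ to this sum if $p^j\mid d$, and contributes $0$ otherwise. Hence $\sum_{p^j\mid d}x^{a_d}$ is divisible in $\ZZ[x]$ by the cyclotomic polynomial $\Phi_{p^j}$. Now put $x=1$ and use $\Phi_{p^j}(1)=p$.
\end{proof}

For $t=1$, condition $(*)$ says that $n\equiv0,1,\dots,p-1\pmod{p^{e+1}}$ whenever $p^e>1$ exactly divides $s$. For $t=2$ it says the same of $n+1$. Here is our main result.

\begin{theorem}\label{main}
Fix integers $s\ge2$, $t\ge1$ and $b\ge0$. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item An $L_t(s,n)$ exists if and only if $\{t,\dots,t+n-1\}$ satisfies $(*)$.
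\item When $(*)$ holds, the number of $L_t(s,n)$ is $n^{(1+o(1))n}$.
\item Let $P$ and $D$ be obtained from $\{1,\dots,sn\}$ and $\{1,\dots,n\}$ by deleting at most $b$ elements in all. Then $P$ can be partitioned into $s$-term progressions, one with each difference in $D$, if and only if there are integers $a_d$ such that the multiset $\{a_d+id : d\in D,\ 0\le i<s\}$ agrees with $P$ modulo $s$.
\end{enumerate}
\end{theorem}

Our proof resembles in outline the construction of tight Heffter arrays by Archdeacon, Boothby and Dinitz \cite{ABD}. They cover most of the required entries with regular tiles that fill intervals, confine the irregular entries to one sporadic tile of bounded size, and reach some orders by putting a border around a smaller array. Their sporadic tiles come from a computer search in each congruence class, which is not possible when $s$ is arbitrary. We build one sporadic tile that can be rearranged to take in any possible remainder.

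To carry this out we use the iterative absorption method of Barber, K\"uhn, Lo and Osthus \cite{BKLO} and a matching theorem of Kahn \cite{Ka}. The closest work in method is that of Bowtell and Keevash \cite{BK} on the $n$-queens problem, which uses nested intervals and signed zero-sum configurations in the same roles as we do. The removal of cancelling pairs from a signed solution follows Keevash \cite{Ke}.

In Section \ref{tiles} we show that $(*)$ gives a solution if columns may be used with negative signs. Section \ref{sporadic} turns signed solutions into pieces of the sporadic tile. In Section \ref{bulk} we cover almost all entries, starting from blocks that can be shifted freely, and in Section \ref{border} we cover a border exactly. The pieces are assembled in Section \ref{assembly}, and Section \ref{conclusion} summarizes the results.

\section{Tiles and admissible sets}\label{tiles}

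From now on $s$ is fixed, and constants in $O(\cdot)$ depend only on $s$. There are two kinds of \emph{symbol}: a \emph{position} for each integer and a \emph{difference} for each positive integer. The position $5$ and the difference $5$ are different symbols. For $d\ne0$, the \emph{column} $E(a,d)$ consists of the positions $a,a+d,\dots,a+(s-1)d$ and the difference $|d|$. We take $d>0$ except in the proof of Lemma \ref{exchange}. Two distinct symbols lie together in at most $s^2$ columns.

A \emph{tile} is a finite set of pairwise disjoint columns, and its \emph{support} is their union. For real $r>0$, let $V_r$ consist of the positions in $(-sr/2,sr/2]$ and the differences in $[1,r]$. After a translation of the positions, an $L_1(s,n)$ is a tile with support $V_n$.

We identify a finite set of symbols with the sum of its elements in the free abelian group on all symbols. Let $\Lambda$ be the subgroup generated by the columns. A finite set is \emph{admissible} if it lies in $\Lambda$, and \emph{balanced} if it has exactly $s$ times as many positions as differences. Admissible sets are balanced. If an admissible set contains the support of a tile, then deleting that support leaves an admissible set.

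\begin{lemma}\label{lattice}
Let $X$ consist of a finite set $P$ of positions and a finite set $D$ of differences. Then $X$ is admissible in each of the following cases.
\begin{enumerate}
\item For some integers $a_d$, the multiset $\{a_d+id: d\in D,\ 0\le i<s\}$ agrees with $P$ modulo $s$.
\item $P$ consists of $s|D|$ consecutive integers and $D$ satisfies $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x^a$ for the position $a$, and let $I$ be the set of Laurent polynomials lying in $\Lambda$. A translate of a column is a column, so $I$ is an ideal of $\ZZ[x,x^{-1}]$. It contains $E(1,1)-E(0,1)=x^s-1$. In the first case $X-\sum_dE(a_d,d)$ is a multiple of $x^s-1$, and we are done.

For the second case, put $c_g=g(x^s-1)/(x^g-1)$ for each divisor $g$ of $s$. Modulo $x^s-1$, the positions of $E(0,d)$ add up to $c_{\gcd(d,s)}$ and those of $P$ add up to $|D|c_1$. So we must show that $I$ contains
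\[
z=\sum_{d\in D}\bigl(c_1-c_{\gcd(d,s)}\bigr).
\]
From $E(1,h)-E(0,h)$ we get $(x-1)c_h\in I$ for $h\mid s$. Hence, if $g\mid h\mid s$,
\begin{equation}\label{cg}
(h/g)\,c_g=(1+x^g+\dots+x^{h-g})\,c_h\equiv (h/g)\,c_h\pmod I.
\end{equation}
Let $p$ be a prime dividing $s$, write $s=p^es_p$ with $p\nmid s_p$, and let $m_j$ be the number of multiples of $p^j$ in $D$. If $p^j$ is the highest power of $p$ dividing $g$, then $g/p^j$ divides $s_p$, so (\ref{cg}) gives $s_pc_g\equiv s_pc_{p^j}$. Therefore
\[
s_pz\equiv s_p\sum_{j=1}^e m_j\bigl(c_{p^{j-1}}-c_{p^j}\bigr)\equiv0\pmod I,
\]
by $(*)$ and another use of (\ref{cg}). The numbers $s_p$ have greatest common divisor $1$, so $z\in I$.
\end{proof}

\section{Constructing the sporadic tile}\label{sporadic}

An admissible set is a signed sum of columns, but these columns may overlap heavily. The next lemma removes one overlap. It uses alternating sums over a cube, of which the zero-sum strip $[\,x+1,\,-x-2,\,-x-3,\,x+4\,]$ of \cite{ABD} is a two-dimensional example.

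\begin{lemma}\label{exchange}
Let $E$ and $E'$ be columns with exactly one common symbol $v$, and let $F$ be a finite set of symbols. Then $E-E'$ equals a signed sum of $2^{s+1}-2$ columns in which
\begin{enumerate}
\item $v$ does not occur,
\item every other symbol of $E$ occurs just once, in a positive column, and every other symbol of $E'$ occurs just once, in a negative column, and
\item every further symbol that occurs lies outside $F$, and is in exactly one positive and one negative column.
\end{enumerate}
\end{lemma}

\begin{proof}
Define linear forms $\lambda_i(a,d)=a+id$ for $0\le i<s$, and $\lambda_s(a,d)=d$. The $i$th entry of $E(z)$ is the position $\lambda_i(z)$ if $i<s$, and the difference $|\lambda_s(z)|$ if $i=s$. Put $k_i=(-i,1)$ for $i<s$, and $k_s=(1,0)$. Then $\lambda_i(k_i)=0$, while $\lambda_j(k_i)$ is a nonzero divisor of $s!$ for $i\ne j$.

Write $E=E(z)$ with $\lambda_s(z)>0$. Let $v$ be its $j$th entry, and list the other indices as $i_1,\dots,i_s$. Let $u_1,\dots,u_s$ be multiples of $s!$, to be chosen below. For $\omega\subseteq\{1,\dots,s\}$ set
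\[
z_\omega=z+\sum_{h\in\omega}\frac{u_h}{\lambda_j(k_{i_h})}\,k_{i_h}.
\]
Then $\lambda_j(z_\omega)=v+\sum_{h\in\omega}u_h$. Also $\lambda_{i_h}(z_\omega)$ is unchanged when $h$ is added to or removed from $\omega$. It equals $\lambda_{i_h}(z)$ plus a linear form involving precisely those $u_l$ with $l\in\omega\setminus\{h\}$. So in $\sum_\omega(-1)^{|\omega|}E(z_\omega)$ all entries cancel except the $j$th ones, and the sum depends only on $v$ and $u_1,\dots,u_s$.

Define $z'_\omega$ from $E'$ in the same way and with the same $u_1,\dots,u_s$; the index of $v$ in $E'$ need not be $j$. The two alternating sums are equal, which gives
\begin{equation}\label{cube}
E-E'=\sum_{\omega\ne\emptyset}(-1)^{|\omega|+1}\bigl(E(z_\omega)-E(z'_\omega)\bigr).
\end{equation}

Each entry above is given by an affine function of $u_1,\dots,u_s$. Label it $(y,\sigma)$, where $y\in E\cup E'$ is the symbol given by the constant term and $\sigma$ indexes the variables involved. Entries of the same kind with different labels are given by different functions. Two functions giving differences are never negatives of one another, since their constant terms are positive. So, by choosing $(u_1,\dots,u_s)$ outside finitely many hyperplanes, we can ensure that no difference is $0$, that different labels give different symbols, and that labels with $\sigma\ne\emptyset$ give symbols outside $F$.

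It remains to see where each label occurs on the right of (\ref{cube}). The label $(v,\sigma)$ occurs in $E(z_\sigma)$ and $E(z'_\sigma)$ if $\sigma\ne\emptyset$, and nowhere if $\sigma=\emptyset$. If $y$ is entry $i_h$ of $E$, then $(y,\sigma)$ occurs in $E(z_\sigma)$ and $E(z_{\sigma\cup\{h\}})$ if $\sigma\ne\emptyset$, and only in the positive column $E(z_{\{h\}})$ if $\sigma=\emptyset$. In each pair the two columns have opposite signs. The symbols of $E'$ behave in the same way with the signs reversed.
\end{proof}

Call a set $A$ an \emph{absorber} for a set $L$ if $A\cap L=\emptyset$ and both $A$ and $A\cup L$ are supports of tiles. Our sporadic tile will be made of absorbers.

\begin{proposition}\label{absorber}
For every admissible set $L$ there is a number $C(L)$ such that, for every finite set $F$ of symbols, $L$ has an absorber of size at most $C(L)$ disjoint from $F$.
\end{proposition}

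\begin{proof}
Fix an expression for $L$ as a signed sum of columns, with repetition allowed. We may assume that $L\subseteq F$. If a symbol lies in $\nu$ negative columns, define its \emph{excess} to be $\nu$ if it is in $F$, and $\max(\nu-1,0)$ if it is not. The total excess is at most $s+1$ times the number of columns, whatever $F$ is.

Suppose that $v$ has positive excess. Its coefficient in $L$ is nonnegative, so it lies in a positive column $E$ as well as a negative column $E'$. Choose a column $G$ through $v$ whose other symbols are outside $F$ and have not yet appeared. Write $E-E'=(E-G)+(G-E')$ and apply Lemma \ref{exchange} to the two brackets in turn, each time avoiding $F$ and all symbols seen so far. The excess of $v$ falls by one, the other old symbols keep their excess, and the new symbols have excess $0$.

After a number of steps bounded in terms of $L$, the total excess is $0$. The negative columns now form a tile whose support $A$ misses $F$. The positive columns add up to $L+A$, so they form a tile with support $L\cup A$.
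\end{proof}

\section{Covering most of the support}\label{bulk}

In this section we number the positions of $V_n$ from $1$ to $sn$. A \emph{weighting} of a set $X$ gives a nonnegative weight to each column contained in $X$. The \emph{load} of a symbol is the total weight of the columns through it. The weighting is \emph{exact} if every symbol of $X$ has load $1$.

\subsection{Shiftable blocks}

Divide the positions into $n$ consecutive \emph{cells} of size $s$. A \emph{block} of length $d$ is a run of $d$ cells. Wherever a block is placed, its positions split into $d$ progressions with difference $d$: the block on cells $c+1,\dots,c+d$ is filled by the columns $E(a,d)$ with $sc<a\le sc+d$. A block uses its difference $d$ times, so we give the blocks of length $d$ total weight $1/d$.

\begin{lemma}\label{blocks}
For $n\ge3$, the set $V_n$ has an exact weighting in which the columns with difference $d$ satisfy the following.
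\begin{enumerate}
\item If $d\ge s$, each has weight at least $1/(6sn)$.
\item Each has weight at most $9/\sqrt{nd}$, and at most $2d$ of them have weight more than $1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\Gamma_d=\frac1{(n-d)(n-d+1)}\sum_{j=d}^{n-1}\frac{n-j}{j}\quad(1\le d\le n-1),
\qquad \gamma_d=\Gamma_d-\Gamma_{d+1}\quad(1\le d\le n-2).
\]
Give the block of length $n$ weight $1/n$. Give a block of length $d<n$ weight $\Gamma_d$ if it contains the first or last cell, and weight $\gamma_d$ otherwise. The weight of a column is the total weight of the blocks that use it.

The number $2\Gamma_d$ is the mean of $1/j$ over $d\le j<n$, with weights $n-j$. Hence $1/(2n)\le\Gamma_d\le1/(2d)$. For $d\le n/2$ we also have $\Gamma_d\le(2/n)(1+\log(n/d))$, so $\Gamma_d\le4/\sqrt{nd}$ in all cases. For $d\le n-2$ the definition gives
\begin{equation}\label{gamma}
(n-d+1)\gamma_d=\frac1d-2\Gamma_{d+1}.
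\end{equation}
The right side is the mean of $(j-d)/(jd)$ over $d<j<n$, with weights $n-j$. The corresponding mean of $j-d$ is $(n-d+1)/3$, and $(j-d)/n\le(j-d)/j\le(n-d)/n$. Thus
\[
\frac1{3nd}\le\gamma_d\le\frac1{nd}.
\]

By (\ref{gamma}), the blocks of length $d\le n-2$ have total weight $(n-d-1)\gamma_d+2\Gamma_d=1/d$. The total is also $1/d$ for $d=n-1,n$. So every difference has load $1$. For $1\le i<n$, the blocks ending at cell $i$ have total weight $\gamma_1+\dots+\gamma_{i-1}+\Gamma_i=\Gamma_1$, and by symmetry so do the blocks starting at cell $i+1$. Hence all positions have the same load. Their loads add up to $sn$, so each is $1$.

Finally, $E(a,d)$ is used by the blocks of length $d$ with $0\le c\le n-d$ and $a-d\le sc<a$. If $d<a\le s(n-d)$, there are between $\lfloor d/s\rfloor$ and $d$ of these, each of weight $\gamma_d$. Each of the remaining columns, of which there are at most $2d$, is used by a block containing the first or last cell. Its weight lies between $1/(2n)$ and $1/n+8/\sqrt{nd}$. Both claims follow.
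\end{proof}

\subsection{Allowing for missing symbols}

\begin{lemma}\label{repair}
There is an $\varepsilon=\varepsilon(s)\in(0,1/2)$ such that, for large $n$, every balanced set $X\subseteq V_n$ with $|V_n\setminus X|\le\varepsilon n$ has an exact weighting in which each column with difference $d$ has weight at most $10/\sqrt{nd}$.
\end{lemma}

\begin{proof}
Restrict the weighting of Lemma \ref{blocks} to $X$. A symbol of $X$ loses at most $s^2\varepsilon n$ columns. A position lies in at most $s$ columns with each difference, so it loses load at most $s\sum_{d\le s^2\varepsilon n}9/\sqrt{nd}=O(\sqrt\varepsilon)$. A difference $d$ loses load at most
\[
s^2\varepsilon+\min(2d,s^2\varepsilon n)\cdot9/\sqrt{nd}=O(\sqrt\varepsilon).
\]

We repair the loads in three steps. At each stage $f(v)$ denotes $1$ minus the current load of $v$. Each step changes the weight of each column by $O(\sqrt\varepsilon/n)$. Since a symbol lies in at most $sn$ columns, we have $f(v)=O(\sqrt\varepsilon)$ throughout.

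\medskip\noindent{\bf Differences.}
Each difference $d\in X$ lies in at least $n-s\varepsilon n\ge n/2$ columns of $X$. Share $f(d)\ge0$ equally among them. Now $f$ vanishes on the differences, and since $X$ is balanced, its sum over the positions is $0$.

\medskip\noindent{\bf Residue classes.}
For $0\le i<s$, let $T_i$ be the sum of $f$ over the positions of $X$ congruent to $i$ modulo $s$. Then $\sum_iT_i=0$ and $T_i=O(\sqrt\varepsilon\,n)$. Consider the pairs $(a,d)$ of positive multiples of $s$, both at most $n/2$, for which $E(a+i,d)\subseteq X$ for all $0\le i<s$. A missing symbol rules out $O(n)$ pairs, so for small $\varepsilon$ the number $Q$ of such pairs is at least $n^2/(5s^2)$. For each pair and each $i$, add $T_i/(sQ)$ to the weight of $E(a+i,d)$. The loads of the differences do not change, and $f$ now has sum $0$ on each residue class.

\medskip\noindent{\bf Positions.}
Let $U$ be the set of positions of $X$ in one residue class, so $(1-\varepsilon)n\le|U|\le n$. Say that $u$ and $u+sd$ in $U$ are \emph{linked} if $d\ge s$ and both $E(u,d)$ and $E(u+d,d)$ lie in $X$. Moving weight between these two columns moves load between $u$ and $u+sd$, and changes no other load.

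A given $u$ is linked to all but $O(\varepsilon n+1)$ members of $U$, since each missing symbol prevents $O(1)$ links at $u$. So any two members of $U$ have at least $n/2$ common neighbors. For each ordered pair $(u,v)$ of distinct members of $U$, move load $f(u)/|U|$ from $v$ to $u$, dividing it equally among the paths through their common neighbors. As $f$ has sum $0$ on $U$, the net gain at $u$ is $f(u)$. Each link is on $O(n)$ of these paths, each path carries $O(\sqrt\varepsilon/n^2)$, and each column belongs to at most two links. So again each weight changes by $O(\sqrt\varepsilon/n)$.

\medskip
All loads are now $1$. Weight was taken only from columns with $d\ge s$. For small $\varepsilon$, Lemma \ref{blocks} shows that the weights are nonnegative and satisfy the stated bound.
\end{proof}

\subsection{From weights to tiles}

We use Kahn's form of the theorem of Frankl, R\"odl and Pippenger.

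\begin{theorem}[\cite{Ka}]\label{kahn}
For every $k$ and $\delta>0$ there is an $\alpha>0$ with the following property. Give the edges of a $k$-uniform hypergraph nonnegative weights with total $W$. If the edges through any vertex have total weight at most $1$, and the edges through any two distinct vertices have total weight at most $\alpha$, then there are at least $(1-\delta)W$ pairwise disjoint edges.
\end{theorem}

\begin{proposition}\label{most}
Let $0<\delta<1/2$, and let $n$ be large in terms of $s$ and $\delta$. Suppose that $X\subseteq V_n$ is balanced, has $m$ differences, and satisfies $|V_n\setminus X|\le\varepsilon n$. Then at least $n^{(1-2\delta)m}$ tiles have support inside $X$ and have at least $(1-\delta)m$ columns.
\end{proposition}

\begin{proof}
Take the weighting $w$ of Lemma \ref{repair} and discard the columns with difference at most $\delta m/4$. The total weight left is at least $(1-\delta/4)m$, and every weight is at most $C/n$ for some $C=C(\delta)$. Keep each column $E$ independently with probability $n^\delta w(E)$. By Chernoff's inequality, with probability at least $1/2$ we keep at least $(1-\delta/2)mn^\delta$ columns, and at most $(1+\delta/4)n^\delta$ through any one symbol.

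When this happens, give each kept column weight $1/((1+\delta/4)n^\delta)$. The total is at least $(1-3\delta/4)m$, and the columns through two given symbols have weight at most $s^2n^{-\delta}$. By Theorem \ref{kahn}, the kept columns include a tile with at least $(1-\delta)m$ columns.

On the other hand, a given tile of this size is kept with probability at most $(Cn^{\delta-1})^{(1-\delta)m}\le\frac12n^{-(1-2\delta)m}$. The bound on the number of tiles follows.
\end{proof}

\section{The border construction}\label{border}

We now cover all of the symbols outside a small central set $V_{n'}$. Those missed by Proposition \ref{most} will be covered by columns that reach inward. Put $\rho=1-1/(4s)$.

\begin{lemma}\label{inward}
For large $r$, every symbol of $V_r$ lies in at least $r/13$ columns whose other symbols are in $V_{\rho r}$.
\end{lemma}

\begin{proof}
Note that $\rho sr/2=sr/2-r/8$. For a position $a\ge0$, use the progressions $a,a-d,\dots,a-(s-1)d$ with $r/4\le d\le r/3$. For $a<0$, use $a,a+d,\dots,a+(s-1)d$ with the same $d$. A progression with a given difference $d\le r$ can be placed among the positions of $V_{\rho r}$ in at least $\rho sr-1-(s-1)r=3r/4-1$ ways.
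\end{proof}

\begin{proposition}\label{peel}
Let $\eta>0$ be small in terms of $s$, and let $n$ be large in terms of $s$ and $\eta$. Put $n'=\lfloor\eta n\rfloor$ and $n''=\lfloor\eta n'\rfloor$. Suppose that $X\subseteq V_n$ is balanced, with
\[
|V_n\setminus X|\le\eta^2n\qquad\mbox{and}\qquad|V_{n'}\setminus X|\le\eta^3n'.
\]
Then there are at least $n^{(1-4\eta)n}$ tiles whose support $S$ satisfies
\[
X\setminus V_{n'}\subseteq S\subseteq X\setminus V_{n''}\qquad\mbox{and}\qquad|S\cap V_{n'}|\le\eta^2n'/2.
\]
\end{proposition}

\begin{proof}
Choose $K=K(s,\eta)$ with $\rho^K\le\eta/2$, and put $r_k=\max(\rho^kn,n')$. Then $r_0=n$, $r_K=n'$ and $r_k\ge\rho r_{k-1}$. Let $X^*=X\setminus V_{n''}$, so that $|V_n\setminus X^*|\le(s+3)\eta n'$.

Let $1\le k\le K$ and $v\in X^*\cap V_{r_{k-1}}$. By Lemma \ref{inward}, at least $n'/13-s^2(s+3)\eta n'\ge n'/26$ columns through $v$ have their other symbols in $X^*\cap V_{r_k}$. Choosing greedily, we find at least $\kappa n$ of them that meet pairwise only in $v$, where $\kappa=\eta/(52s^3)$. Fix such a family for each $k$ and $v$.

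\medskip\noindent{\bf Setting symbols aside.}
Define $p_K>p_{K-1}>\dots>p_0$ by
\[
p_K=\frac{\eta^4}{4K(s+1)},\qquad p_{k-1}=\frac{\kappa\,p_k^s}{5s(s+1)}.
\]
Independently give each symbol of $X^*$ at most one label from $\{1,\dots,K\}$, using label $k$ with probability $p_k$. Let $R_k$ be the set of symbols of $V_{r_k}$ with label $k$. By Chernoff's inequality and a union bound, we can fix the labels so that for $1\le k\le K$:
\begin{itemize}
\item[(a)] $|R_k|\le2(s+1)p_kn$;
\item[(b)] each $v\in X^*\cap V_{r_{k-1}}$ lies in at least $\kappa p_k^sn/2$ columns that have their other symbols in $R_k$ and meet pairwise only in $v$.
\end{itemize}
The set $R=R_1\cup\dots\cup R_K$ has size at most $\eta^3n'$.

\medskip\noindent{\bf Covering most of the border.}
Both $X$ and $V_{n'}$ are balanced. So in $X\setminus(V_{n'}\cup R)$, the number of positions differs from $s$ times the number of differences by at most $2s\eta^3n'$. Add at most $2s\eta^3n'+s$ symbols of $(X^*\cap V_{n'})\setminus R$ to this set to obtain a balanced set $Y$. For small $\eta$ we have $|V_n\setminus Y|\le\varepsilon n$, and $Y$ has at least $(1-2\eta)n$ differences.

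Apply Proposition \ref{most} to $Y$ with $\delta=p_0$, and take any one of the resulting tiles. Let $R_0$ be the set of symbols of $Y$ that it misses. Then (a) holds for $k=0$ too.

\medskip\noindent{\bf Covering the rest.}
For $k=1,\dots,K$ in turn, cover each uncovered symbol of $R_{k-1}$ with a column from (b) that is disjoint from those already chosen. This is always possible: no symbol of $R_k$ is used before stage $k$, and the number used during that stage is at most $s|R_{k-1}|<\kappa p_k^sn/2$.

The final support $S$ contains $Y\cup R_1\cup\dots\cup R_{K-1}$ and is contained in $Y\cup R\subseteq X^*$. Since $R_K\subseteq V_{n'}$, it contains $X\setminus V_{n'}$. Also
\[
|S\cap V_{n'}|\le(2s+1)\eta^3n'+s\le\eta^2n'/2.
\]
There were at least $n^{(1-3\eta)n}$ choices for the tile in $Y$. A final tile has at most $n$ columns, so it comes from at most $2^n$ of these choices. This gives the stated number of tiles.
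\end{proof}

\section{Putting the tiles together}\label{assembly}

\begin{theorem}\label{general}
Fix $s\ge2$, $b\ge0$ and $\xi>0$. For large $n$, every admissible set $X\subseteq V_n$ with $|V_n\setminus X|\le b$ is the support of at least $n^{(1-\xi)n}$ tiles.
\end{theorem}

\begin{proof}
Choose $\eta\le\min(\xi/5,1/2)$ small enough for Proposition \ref{peel}. Choose $N$ so that the proposition applies to all orders at least $N$, and so that $b\le\eta^3\lfloor\eta N\rfloor$. Put $T=(b+1)\sum_LC(L)$, where $L$ ranges over the admissible subsets of $V_N$, and choose $M\ge N$ with $T+b\le\eta^3M$.

By repeated use of Proposition \ref{absorber}, find $b+1$ absorbers for each such $L$, all of them disjoint from one another and from $V_M$. None of these choices depends on $n$ or $X$. Let $n\ge M$ be large enough that all the absorbers lie in $V_n$. For each $L$, at least one of its absorbers lies in $X$; call it $A_L$. The set $X_0=X\setminus\bigcup_LA_L$ is admissible. Treating $r\le M$ and $r>M$ separately, we see that
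\begin{equation}\label{sparse}
|V_r\setminus X_0|\le\eta^3r\qquad\mbox{for }\lfloor\eta N\rfloor\le r\le n.
\end{equation}

Put $n_0=n$ and $n_{i+1}=\lfloor\eta n_i\rfloor$, and let $\ell$ be the first index with $n_\ell<N$. We construct admissible sets $X_0\supseteq X_1\supseteq\dots\supseteq X_\ell$ with
\[
X_i\subseteq V_{n_i},\qquad|V_{n_i}\setminus X_i|\le\eta^2n_i,\qquad X_i\cap V_{n_{i+1}}=X_0\cap V_{n_{i+1}}.
\]
The set $X_0$ has these properties. Suppose that $X_i$ has them and $i<\ell$. By the third property and (\ref{sparse}), Proposition \ref{peel} applies to $X_i$. Delete the support of one of the resulting tiles to obtain $X_{i+1}\subseteq V_{n_{i+1}}$. This set omits at most $(\eta^3+\eta^2/2)n_{i+1}\le\eta^2n_{i+1}$ symbols of $V_{n_{i+1}}$, and nothing was deleted from $V_{n_{i+2}}$. So $X_{i+1}$ has the three properties.

The remainder $X_\ell$ is an admissible subset of $V_N$. For $L=X_\ell$ take a tile with support $A_L\cup L$, and for every other $L$ take a tile with support $A_L$. These make up the sporadic tile. Together with the $\ell$ border tiles they form a tile with support $X$.

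There were at least $n^{(1-4\eta)n}$ choices for the first border tile. A tile with support $X$ contains at most $2^n$ of them, and the count follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In part 3 the condition is plainly necessary. It is sufficient by the first case of Lemma \ref{lattice} and Theorem \ref{general}, after a translation of the positions.

In part 1, necessity is Lemma \ref{necessary}. Suppose that $(*)$ holds. Let $X$ consist of the differences $t,\dots,t+n-1$ and $sn$ consecutive positions of $V_{n+t-1}$. It omits $(s+1)(t-1)$ symbols of $V_{n+t-1}$, and it is admissible by the second case of Lemma \ref{lattice}. Theorem \ref{general} gives at least $n^{(1-o(1))n}$ sequences $L_t(s,n)$. There are at most $(sn)^n$, since a sequence is determined by the first term of each progression. This proves parts 1 and 2.
\end{proof}

\section{Conclusion}\label{conclusion}

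For each multiplicity and each defect, the condition of Lemma \ref{necessary} is sufficient for all but finitely many orders. The table lists the large orders that occur in the Skolem and Langford cases for $s\le6$. The first row is the classical result of \cite{Sk,Da}.

\begin{center}
\begin{tabular}{|c|l|l|}\hline
$s$ & $L_1(s,n)$ & $L_2(s,n)$\\ \hline
2 & $n\equiv0,1\pmod4$ & $n\equiv0,3\pmod4$\\ \hline
3 & $n\equiv0,1,2\pmod9$ & $n\equiv0,1,8\pmod9$\\ \hline
4 & $n\equiv0,1\pmod8$ & $n\equiv0,7\pmod8$\\ \hline
5 & $n\equiv0,1,2,3,4\pmod{25}$ & $n\equiv0,1,2,3,24\pmod{25}$\\ \hline
6 & $n\equiv0,1,9,20,28,29\pmod{36}$ & $n\equiv0,8,19,27,28,35\pmod{36}$\\ \hline
\end{tabular}
\end{center}

Some lower bound on $n$ is needed: for example, $(*)$ holds for $L_2(3,1)$, which does not exist. We have not computed an explicit bound, and our argument does not determine the finitely many exceptional orders. It also keeps the defect fixed. Finding how fast the defect may grow with $n$, as Simpson did for $s=2$, is a natural next problem.

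\end{document}
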